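\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\uf}{\mathfrak u}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[The torsion weight-monodromy conjecture]
{A short proof of Ito's theorem on the torsion weight-monodromy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

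\begin{abstract}
K.~Ito proposed a version of the weight-monodromy conjecture with
$\F_\ell$-coefficients for almost all $\ell$. He established it in equal
characteristic, for abelian varieties, in degree or codegree at most two,
for quotients of Drinfeld's upper half space, and for set-theoretic complete
intersections in toric varieties. We give a shorter proof of the whole theorem.
It needs neither Weil~II with ultraproduct coefficients nor the uniform form of
Huber's theorem on tubular neighborhoods, and it does not quote the $\ell$-adic
conjecture in any of the five cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a non-archimedean local field whose residue field $k$ has
$q$ elements and characteristic $p$. The letter $\ell$ denotes a prime other
than $p$, and ``almost all'' means ``all but finitely many''. We write
$G_K=\Aut(\overline K/K)$ for the absolute Galois group, $I_K$ for its inertia
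subgroup, and $t_\ell\colon I_K\to\Z_\ell(1)$ for the tame character. Fix a
proper smooth $K$-scheme $X$ and an integer $w$.

A nilpotent endomorphism $N$ of a finite-dimensional vector space determines a
unique finite increasing filtration $M$ such that $NM_i\subset M_{i-2}$ and
$N^i\colon\Gr^M_i\to\Gr^M_{-i}$ is bijective for $i\ge0$
\cite[1.6.1]{WeilII}. Deligne's weight-monodromy conjecture concerns the case
where $N$ is the logarithm of inertia on $H^w_\et(X_{\overline K},\Q_\ell)$.
It predicts that Frobenius has weight $w+i$ on $\Gr^M_i$.

The question also makes sense modulo $\ell$. By theorems of Gabber,
Rapoport--Zink and de Jong recalled below, the spaces
$H^w_\et(X_{\overline K},\F_\ell)$ have bounded dimension, and a single open
subgroup $J\subset I_K$ acts unipotently on all of them. Choose $\sigma\in J$
such that $t_\ell(\sigma)$ generates $\Z_\ell(1)$ for almost all $\ell$. For
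large $\ell$ the operator $\log\sigma$ is defined on
$H^w_\et(X_{\overline K},\F_\ell)$, and its filtration is $G_K$-stable. We denote
the graded pieces by $\Gr^M_{i,\ell}$. Other choices of $J$ and $\sigma$ give the
same filtration for almost all $\ell$.

By a \emph{Weil polynomial of weight $a$} we mean a monic polynomial in $\Z[T]$
all of whose complex roots have absolute value $q^{a/2}$. By a
\emph{Frobenius lift} we mean an element of $G_K$ inducing the geometric
Frobenius of $k$.

\begin{conj}[{K.~Ito \cite[Conjecture 1.1]{KIto}}]\label{conj}
For each $i$ there is a Weil polynomial $P_i$ of weight $w+i$ such that, for
almost all $\ell$, every Frobenius lift $F$ satisfies $P_i(F)=0$ on
$\Gr^M_{i,\ell}$.
\end{conj}

Our purpose is to reprove the following result.

\begin{thm}[{K.~Ito \cite[Theorem 1.3]{KIto}}]\label{thm:main}
Conjecture \ref{conj} holds for $(X,w)$ in each of these cases:
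\begin{enumerate}
\item $K$ has characteristic $p$;
\item $X$ is an abelian variety;
\item $w\le2$ or $w\ge2\dim X-2$;
\item $X$ is uniformized by a Drinfeld upper half space;
\item $X$ is a geometrically connected set-theoretic complete intersection in a
projective smooth toric variety.
\end{enumerate}
\end{thm}

The proof in \cite{KIto} obtains uniformity in $\ell$ from three sources.
Case (1) rests on Cadoret's version of Weil~II for ultraproducts \cite{Cadoret}.
Case (5) needs in addition a uniform version \cite{KItoTube} of Huber's theorem
on tubular neighborhoods, which is proved with nearby cycles over general bases.
Cases (2)--(4) are deduced from the known $\ell$-adic conjecture by controlling
the torsion in the cokernels of powers of the monodromy operator. This is done
with N\'eron models and the integral weight spectral sequence. Binda, Kato and
Vezzani \cite[Section 4]{BKV} later constructed uniform tubular neighborhoods by
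means of rigid analytic motives, for smooth scheme-theoretic complete
intersections.

We use none of these results. We pass at the outset to an ultraproduct of the
fields $\F_\ell$. This is a field of characteristic zero, so there is no torsion
to keep track of, and by duality it is enough to show that certain powers of $N$
are injective. Three arguments do this.

In case (1), a failure of injectivity on $H^w(X)$ would produce an inertia
invariant of weight at least $2w+2$ in $H^{2w}(X\times X)$. But these invariants
form a subquotient of $H^{2w+1}_c$ of a variety over $k$, so their weights are at
most $2w+1$. Only weights for constant coefficients enter.

In case (5), we follow Scholze \cite{Scholze}, but we do not look for a
neighborhood with the same cohomology as $X$. It suffices to know the colimit of
the cohomology over all neighborhoods. As $X$ is smooth, this colimit is computed
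by Mayer--Vietoris from local product decompositions.

Cases (2)--(4) all follow from one statement: $N^w$ and $N^{w-1}$ are
isomorphisms between the extreme weight spaces of $H^w(X)$. In case (4), the
Jordan blocks supplied by $N^w$ fill the middle cohomology up to at most one
dimension, as one sees from the Betti numbers.

\begin{rem}
Besides the standard formalism of \'etale cohomology, the main results that we
quote are Weil~I, Gabber's torsion-freeness theorem, de Jong's alterations, the
weight spectral sequence, Artin approximation, and the hard Lefschetz theorem
over $\C$. Case (5) also uses Scholze's tilting of toric varieties and two
classical facts of rigid geometry. Case (4) uses the Betti numbers found by
Schneider and Stuhler.
\end{rem}

\begin{rem}
Many of the ideas are borrowed. Ultraproduct coefficients appear in
\cite{Tomasic,Cadoret}, and are used in \cite{KIto} for case (1). The tensor
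square comes from Deligne's proof of \cite[1.8.4]{WeilII}; since our weights are
already known to be integers, we can omit his passage to high tensor powers. The
reduction to a family over a curve is a variant of those in
\cite{Terasoma,TItoEq}. The argument for the extreme weights is that of Rapoport
and Zink \cite{RZ} for surfaces, adapted to almost all $\ell$ in
\cite[Section 8]{KIto}. The top power of $N$ plays a similar role for Drinfeld's
space in the work of de Shalit \cite{deShalit}, Dat \cite{Dat} and
Grosse-Kl\"onne \cite{GK}.
\end{rem}

Section \ref{sec:prelim} introduces ultraproducts and weights. Section
\ref{sec:reform} restates the problem in these terms. Cases (1) and (5) are
proved in Sections \ref{sec:equal} and \ref{sec:toric}, cases (2) and (3) in
Section \ref{sec:low}, and case (4) in Section \ref{sec:drinfeld}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultraproducts}

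Let $\uf$ be a non-principal ultrafilter on the set of primes $\ell\ne p$.
Given $\F_\ell$-vector spaces $V_\ell$ for almost all $\ell$, let $[V_\ell]$ be
the quotient of $\prod_\ell V_\ell$ by the families that vanish on a member of
$\uf$. It is a vector space over $\Lambda:=[\F_\ell]$, which is a field of
characteristic zero. The functor $[-]$ is exact. On families of bounded dimension
it takes finite-dimensional values and commutes with tensor products and duals.

For a separated scheme $S$ of finite type over a field $\kappa$ of
characteristic $0$ or $p$, put
\[
H^n(S):=[H^n_\et(S_{\overline\kappa},\F_\ell)],\qquad
H^n_c(S):=[H^n_{\et,c}(S_{\overline\kappa},\F_\ell)].
\]
These carry an action of $\Aut(\overline\kappa/\kappa)$, regarded as an abstract
group.

\begin{thm}[{Gabber \cite{Gabber}; see \cite[Theorem 1.4]{Suh} for the
non-projective case}]\label{thm:gabber}
If $S$ is proper and smooth, then $H^*_\et(S_{\overline\kappa},\Z_\ell)$ is
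torsion-free for almost all $\ell$.
\end{thm}

For such $S$ the cohomology modulo $\ell$ is therefore the reduction of the
$\ell$-adic cohomology for almost all $\ell$, and has bounded dimension.
Poincar\'e duality, the K\"unneth formula and the weak Lefschetz theorem pass
from $\F_\ell$-coefficients to $H^*$.

\subsection{Weights}

Let $V$ be a $\Lambda$-vector space with an automorphism $F$. For $a\in\Z$, let
$V_a$ consist of the vectors killed by $P(F)$ for some Weil polynomial $P$ of
weight $a$. It is zero for $a<0$. We call $V$ \emph{mixed} if it is
finite-dimensional and $V=\bigoplus_aV_a$. Its \emph{weights} are then the $a$
with $V_a\ne0$. Mixedness is a condition on the eigenvalues of $F$. It is
preserved by subquotients, extensions and tensor products, weights add in tensor
products, and $V\mapsto V_a$ is exact on mixed spaces.

\begin{lem}\label{lem:weights}
Let $S$ be separated of finite type over $k$, and let $F$ be the geometric
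Frobenius. Then $H^n_c(S)$ is mixed with weights at most $n$. If $S$ is
projective and smooth, only the weight $n$ occurs.
\end{lem}

\begin{proof}
Suppose that $S$ is projective and smooth. The characteristic polynomial of $F$
on $H^n_\et(S_{\overline k},\Q_\ell)$ is a Weil polynomial of weight $n$
independent of $\ell$ \cite[1.6]{WeilI}. By Theorem \ref{thm:gabber} it kills
$H^n(S)$.

In general we use induction on $\dim S$. For a dense open $U\subset S$ with
complement $Z$, the exact sequence
\[
H^{n-1}_c(Z)\to H^n_c(U)\to H^n_c(S)\to H^n_c(Z)
\]
shows that the first assertion holds for $S$ if and only if it holds for $U$. So
we may assume that $S$ is integral, and we may shrink it. By
\cite[Theorem 4.1]{deJong} we may then assume that $S$ has a finite \'etale
cover $S'$ which is dense and open in a projective smooth scheme. The assertion
holds for $S'$, and the trace makes $H^n_c(S)$ a direct summand of $H^n_c(S')$.
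\end{proof}

\section{The conjecture with ultraproduct coefficients}\label{sec:reform}

\subsection{Monodromy-purity}

Put $V=H^w(X)$ and $N=\log\sigma$, and choose a Frobenius lift $F$. For large
$\ell$, a unipotent operator on $H^w_\et(X_{\overline K},\F_\ell)$ has order
dividing $\ell$. Since $\Ker t_\ell$ has pro-order prime to $\ell$, an element
$g\in J$ acts there as $\sigma^{c_\ell}$, where $c_\ell$ is
$t_\ell(g)/t_\ell(\sigma)$ modulo $\ell$. Thus
\begin{equation}\label{eq:exp}
g=\exp(cN)\quad\text{on }V,\qquad c=(c_\ell)_\ell\in\Lambda.
\end{equation}
Changing $(J,\sigma)$, or replacing $K$ by a finite extension, therefore
multiplies $N$ by a non-zero scalar. In particular we may take $J$ normal in
$G_K$. For $g=F^{-1}\sigma F$, formula \eqref{eq:exp} gives $NF=qFN$. If $V$ is
mixed, it follows that $NV_a\subset V_{a-2}$, and we obtain maps
\begin{equation}\label{eq:N}
N^i\colon V_{w+i}\longrightarrow V_{w-i}\qquad(i\ge0).
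\end{equation}

\begin{defn}
We call $V=H^w(X)$ \emph{monodromy-pure} if it is mixed and all the maps
\eqref{eq:N} are bijective.
\end{defn}

\begin{prop}\label{prop:compact}
If $H^w(X)$ is monodromy-pure for every $\uf$, then Conjecture \ref{conj} holds
for $(X,w)$.
\end{prop}

\begin{proof}
Consider two filtrations of $V$: the ultraproduct of the monodromy filtrations
modulo $\ell$, and the filtration by the subspaces $\bigoplus_{a\le w+i}V_a$.
Both have the properties that characterize the filtration of $N$, so they agree.
Hence $[\Gr^M_{i,\ell}]\cong V_{w+i}$ for every $\uf$.

Fix $i$ and $F$, and list the Weil polynomials of weight $w+i$ as
$Q_1,Q_2,\dots$, allowing repetitions. Suppose that no $Q_m(F)$ kills
$\Gr^M_{i,\ell}$ for almost all $\ell$. Then there are primes
$\ell_1<\ell_2<\cdots$ with $(Q_1\cdots Q_n)(F)\ne0$ on $\Gr^M_{i,\ell_n}$.
Choose $\uf$ containing $\{\ell_1,\ell_2,\dots\}$. Each $Q_m(F)$ is non-zero on
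$\Gr^M_{i,\ell_n}$ for all $n\ge m$, hence non-zero on $V_{w+i}$. This
contradicts the definition of the finite-dimensional space $V_{w+i}$.

So each $F$ admits a suitable polynomial. For almost all $\ell$ the group $J$
acts trivially on $\Gr^M_{i,\ell}$, and there are only finitely many Frobenius
lifts modulo $J$. Take for $P_i$ the product of the corresponding polynomials.
\end{proof}

From now on $\uf$ is fixed, and our task is to prove monodromy-purity.

\begin{lem}\label{lem:indep}
Whether $V$ is mixed, and whether a given map \eqref{eq:N} is injective or
bijective, depends neither on $F$ nor on replacing $K$ by a finite extension.
\end{lem}

\begin{proof}
Let $F'$ be a Frobenius lift for an extension of residue degree $f$. Since
$I_K/J$ is finite, $F'^m\in JF^{fm}$ for some $m\ge1$. By \eqref{eq:exp},
$F'^m=\exp(cN)F^{fm}$ on $V$. If $V$ is mixed for $F$, then $F'^m$ preserves the
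filtration by the $\bigoplus_{b\le a}V_b$ and acts as $F^{fm}$ on its graded
pieces. So $V$ is mixed for $F'$, with the same filtration. The converse is
symmetric. Finally, \eqref{eq:N} is the map induced by $N^i$ between graded
pieces of this filtration.
\end{proof}

\subsection{The weight spectral sequence}\label{subsec:ss}

We call $X$ \emph{semistable} if it is the generic fiber of a projective strictly
semistable $\mathcal O_K$-scheme of pure relative dimension $d$. Such a scheme is
locally \'etale over $\mathcal O_K[z_0,\dots,z_d]/(z_0\cdots z_s-\varpi)$, where
$\varpi$ is a uniformizer. Let $D^{(r)}$ be the disjoint union of the
$(r+1)$-fold intersections of distinct components of its special fiber. It is
projective and smooth over $k$, of dimension $d-r$.

The following theorem is proved in \cite[Satz 2.10]{RZ} and
\cite[Corollary 2.8, Proposition 2.10]{Saito} for each $\F_\ell$. We state its
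ultraproduct.

\begin{thm}[Rapoport--Zink]\label{thm:ss}
For semistable $X$ there is a $G_K$-equivariant spectral sequence
\[
E_1^{a,b}=\bigoplus_{j\ge\max(0,-a)}H^{b-2j}(D^{(a+2j)})(-j)
\ \Longrightarrow\ H^{a+b}(X),
\]
and one can take $J=I_K$. The differential $d_1$ is made up of the alternating
sums $\rho$ of restriction maps from $D^{(r-1)}$ to $D^{(r)}$, and of their
transposes $\gamma$ under Poincar\'e duality. The operator $\sigma-1$ is induced
by an endomorphism of the spectral sequence of bidegree $(2,-2)$. After the Tate
twists are trivialized, its $i$-th power $E_1^{-i,w+i}\to E_1^{i,w-i}$ is the
identity.
\end{thm}

By Lemma \ref{lem:weights}, $E_1^{a,b}$ has only the weight $b$. Hence the
sequence degenerates at $E_2$, the space $H^w(X)$ is mixed, and \eqref{eq:N} is
identified with the map
\begin{equation}\label{eq:E2}
E_2^{-i,w+i}\longrightarrow E_2^{i,w-i}
\end{equation}
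induced by the identity. In particular, \emph{monodromy-purity depends only on
the special fiber.}

Now let $X$ be arbitrary. After a finite extension of $K$, each component of $X$
receives a generically finite surjection from a semistable variety
\cite[Theorem 6.5]{deJong}. Pull-back followed by push-forward is multiplication
by the degree, which is invertible in $\Lambda$. So the cohomology of the
component is an equivariant direct summand of that of the semistable variety. By
Lemma \ref{lem:indep}, $H^w(X)$ is always mixed, and injectivity or bijectivity
of \eqref{eq:N} may be checked on these semistable varieties.

\subsection{Duality}

\begin{lem}\label{lem:dual}
Let $X$ have pure dimension $d$.
\begin{enumerate}
\item[(i)] The maps \eqref{eq:N} for $H^w(X)$ and $H^{2d-w}(X)$ are transposes of
each other, up to sign. In particular, if they are injective in all degrees, then
every $H^w(X)$ is monodromy-pure.
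\item[(ii)] If $K$ has characteristic zero and $X$ is projective, then
$\dim V_{w+i}=\dim V_{w-i}$.
\end{enumerate}
\end{lem}

\begin{proof}
The Poincar\'e pairing makes $H^w(X)_a$ dual to $H^{2d-w}(X)_{2d-a}$. It is
invariant under $\sigma$, so $N$ is skew-adjoint. This proves (i).

For (ii), choose an isomorphism $\overline K\cong\C$. The comparison theorem
identifies the ring $H^*(X)$ with $H^*(X(\C),\Q)\otimes\Lambda$. The hard
Lefschetz theorem for an ample class on $X$ then gives an equivariant isomorphism
$H^w(X)\cong H^{2d-w}(X)(d-w)$. So $V_{w+i}\cong H^{2d-w}(X)_{2d-w+i}$, which is
dual to $V_{w-i}$.
\end{proof}

\section{The equal characteristic case}\label{sec:equal}

\subsection{Reduction to a family over a curve}

By Section \ref{subsec:ss} we may assume that $K=k(\!(t)\!)$ and that $X$ is
semistable, with model $\mathfrak X$. A projective embedding makes $\mathfrak X$
a $k[[t]]$-point of a Hilbert scheme over $k$. By Artin approximation
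\cite[Theorem 1.10]{Artin}, this point is congruent modulo $t^2$ to a point over
the henselization of $k[t]_{(t)}$. We thus obtain a connected affine curve $C$,
\'etale over $\Spec k[t]$, on which $t$ has a single zero $x\in C(k)$, and a flat
projective family $\mathcal X\to C$ isomorphic to $\mathfrak X$ modulo $t^2$.

Let $y$ be a closed point of the common special fiber. The local rings of
$\mathcal X$ and $\mathfrak X$ at $y$ have the same dimension by flatness, and the
same cotangent space because $t^2\in\mathfrak m_y^2$. So $\mathcal X$ is regular
at $y$. The special fiber is reduced, and its components and their intersections
are smooth of the expected dimensions. Hence $t=z_0\cdots z_s$ for a suitable
regular system of parameters $z_0,\dots,z_d$ at $y$. These are \'etale
coordinates, since $k$ is perfect.

It follows that $\mathcal X$ is strictly semistable over
$\widehat{\mathcal O}_{C,x}=k[[t]]$. After shrinking $C$, it is smooth over
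$U=C\setminus\{x\}$. Monodromy-purity depends only on the special fiber, so we may
assume that $X=\mathcal X_K$.

\subsection{Proof of Theorem \ref{thm:main} in case (1)}

We first show that
\begin{equation}\label{eq:bound}
\text{the kernel of $N$ on $H^{2w}(X\times X)$ has weights at most $2w+1$.}
\end{equation}
Let $g\colon S=\mathcal X_U\times_U\mathcal X_U\to U$ be the projection and
$j\colon U\to C$ the inclusion. Put $\mathcal F=R^{2w}g_*\F_\ell$, a locally
constant sheaf. The stalk of $j_*\mathcal F$ at $x$ is
$H^{2w}_\et((X\times X)_{\overline K},\F_\ell)^{I_K}$. Since $C$ is affine and
$j_*\mathcal F$ has no non-zero section with finite support,
$H^0_c(C_{\overline k},j_*\mathcal F)=0$. The localization sequence therefore
gives an injection
\[
H^{2w}_\et((X\times X)_{\overline K},\F_\ell)^{I_K}
\hookrightarrow H^1_c(U_{\overline k},\mathcal F).
\]
The Leray spectral sequence
$H^a_c(U_{\overline k},R^bg_*\F_\ell)\Rightarrow
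H^{a+b}_c(S_{\overline k},\F_\ell)$
is concentrated in the columns $a=1,2$, so it degenerates. Thus the
$I_K$-invariants are a Frobenius-equivariant subquotient of
$H^{2w+1}_c(S_{\overline k},\F_\ell)$.

By semistability and the K\"unneth formula we may take $J=I_K$ for $X\times X$.
For large $\ell$ the invariants are then the kernel of $\sigma-1$, so their
ultraproduct is $\Ker N$. Now \eqref{eq:bound} follows from Lemma
\ref{lem:weights}.

Suppose that $0\ne v\in H^w(X)_{w+i}$ and $N^iv=0$. Let $m$ be the largest
integer with $N^mv\ne0$, so that $m<i$. Consider
\[
z=\sum_{r=0}^m(-1)^r\,N^rv\otimes N^{m-r}v
\ \in\ H^w(X)\otimes H^w(X)\subset H^{2w}(X\times X).
\]
It is non-zero, because $v,Nv,\dots,N^mv$ are linearly independent. Monodromy
acts on the tensor product as $N\otimes1+1\otimes N$, and this kills $z$ because
the resulting sum telescopes. But $z$ has weight $2(w+i)-2m\ge2w+2$, contrary to
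\eqref{eq:bound}. So the maps \eqref{eq:N} are injective in all degrees. By Lemma
\ref{lem:dual}(i), every $H^w(X)$ is monodromy-pure. \qed

\medskip
In the rest of the paper we may and do assume that $K$ has characteristic zero.

\section{The case of complete intersections in toric varieties}\label{sec:toric}

\subsection{The cohomology of small neighborhoods}

In this section a projective variety and its adic space are denoted by the same
letter. Let $\C_p$ be the completion of $\overline K$. For a rigid space $W$ over
$K$, viewed as an adic space, put $H^*(W)=[H^*_\et(W_{\C_p},\F_\ell)]$. For
projective varieties this agrees with the earlier definition
\cite[Theorem 3.8.1]{Huber}.

Let $X\subset Y$ be a closed immersion of codimension $c$ between projective
smooth varieties over $K$. Let $B_n$ be the closed $c$-dimensional polydisc of
radius $|\varpi|^n$. We need two classical facts.
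\begin{enumerate}
\item[(a)] The space $X$ is covered by finitely many affinoid opens $S$ for which
the inclusion of $S=S\times\{0\}$ in $Y$ extends to an open immersion
$S\times B_0\to Y$. This is Kiehl's local product theorem
\cite[Theorem 1.18]{Kiehl}. (The case of a divisor implies the general one, by
iteration along a local flag of smooth subvarieties.)
\item[(b)] For every rigid space $S$ and every $\ell\ne p$, the projection
$(S\times B_n)_{\C_p}\to S_{\C_p}$ induces an isomorphism on
$\F_\ell$-cohomology. This is the homotopy axiom of \cite{dJvdP}.
\end{enumerate}

\begin{lem}\label{lem:tube}
Restriction induces an isomorphism $\varinjlim_WH^*(W)\cong H^*(X)$, where $W$
runs over the quasi-compact open neighborhoods of $X$ in $Y$.
\end{lem}

\begin{proof}
For a quasi-compact open $S\subset X$, put $h(S)=\varinjlim H^*(W)$, the colimit
being over the quasi-compact opens $W\subset Y$ containing $S$. We show that
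$h(S)\to H^*(S)$ is bijective. Any downward directed family of such $W$ with
intersection $S$ is cofinal. Indeed, $Y$ is compact in the constructible topology,
and quasi-compact opens are open and closed in that topology.

Call $S$ \emph{small} if it lies in one of the opens in (a). In that case the
neighborhoods $S\times B_n$ have intersection $S$, and the claim follows from (b).

Every $S$ is a finite union of small opens, and hence is the intersection of its
quasi-compact open neighborhoods. If $W$ and $W'$ run over those of $S$ and $S'$,
then the sets $W\cap W'$ and $W\cup W'$ are therefore cofinal for $S\cap S'$ and
$S\cup S'$. Ultraproducts and filtered colimits are exact, so $h$ has
Mayer--Vietoris sequences, compatible with those of $H^*$. If $S'$ is small, so
is $S\cap S'$. The five lemma and induction on the number of small opens finish
the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in case (5)}

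Let $X$ be a geometrically connected set-theoretic complete intersection of
dimension $d$ in a projective smooth toric variety $Y$. Choose compatible
$p$-power roots of $\varpi$, and put $K_\infty=\bigcup_nK(\varpi^{1/p^n})$ and
$G=\Aut(\overline K/K_\infty)$. Let $L=k(\!(t)\!)$. Tilting identifies
$\C_p^\flat$ with the completion of $\overline L$, and $G$ with $G_L$, compatibly
with the actions on $\overline k$ \cite[Section 3]{Scholze}. Let $Y^\flat$ be the
toric variety over $L$ with the same fan as $Y$.

\begin{thm}[{Scholze \cite[Theorem 8.5, Proposition 8.6, Corollary
8.8]{Scholze}}]\label{thm:scholze}
There is a canonical, hence $G$-equivariant, continuous map
$\pi\colon Y^\flat_{\C_p^\flat}\to Y_{\C_p}$ with the following properties.
\begin{enumerate}
\item[(i)] For each open $W\subset Y$ and each $\ell$, it induces a
$G$-equivariant map of graded rings
\[
\pi^*\colon H^*_\et(W_{\C_p},\F_\ell)\to H^*_\et(\pi^{-1}(W_{\C_p}),\F_\ell).
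\]
These maps commute with restriction, and are bijective for $W=Y$.
\item[(ii)] If $W$ contains $X$, then $\pi^{-1}(W_{\C_p})$ contains a closed
subvariety of $Y^\flat_{\C_p^\flat}$ of dimension $d$, defined over the dense
subfield $\overline L$.
\end{enumerate}
\end{thm}

Choose a Frobenius lift $F\in G$, and an element $\tau\in I_L\subset G$ lifting a
topological generator of the tame inertia group of $L$. Since $K_\infty$ is a
union of totally ramified extensions of $p$-power degree, $I_L$ surjects onto the
tame inertia group of $K$. So $\tau$ generates that group as well.

By Lemma \ref{lem:tube}, a homogeneous basis of $H^*(X)$ lifts to some $H^*(W)$.
This gives a graded linear section $s\colon H^*(X)\to H^*(W)$. Consider the
identities
\[
s(ab)=s(a)s(b),\quad s(Fa)=Fs(a),\quad s(\tau a)=\tau s(a),\quad
s(y|_X)=y|_W
\]
for $a,b\in H^*(X)$ and $y\in H^*(Y)$. They hold in the colimit. As $H^*(X)$ and
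$H^*(Y)$ are finite-dimensional, they amount to finitely many equations. So they
hold after shrinking $W$.

Take a $d$-dimensional irreducible component of the subvariety in Theorem
\ref{thm:scholze}(ii), and alter it by \cite[Theorem 4.1]{deJong}. We get a
projective smooth variety $Z$ of dimension $d$ over a finite extension $L'$ of
$L$. It comes with a morphism to $Y^\flat_{L'}$ that is generically finite onto
its image and sends $Z_{\C_p^\flat}$ into $\pi^{-1}(W_{\C_p})$. Composing $s$,
$\pi^*$ and pull-back to $Z$, we obtain a map of graded rings
\[
\phi\colon H^*(X)\to H^*(Z).
\]

This map is injective. Indeed, the $d$-th power of an ample class on $Y^\flat$
has positive degree on $Z$, so its image in $H^{2d}(Z)$ is non-zero. This power
equals $\pi^*y$ for some $y\in H^{2d}(Y)$, and its image is $\phi(y|_X)$. Thus
$\phi$ is injective on the line $H^{2d}(X)$. By Poincar\'e duality, every
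non-zero graded ideal of $H^*(X)$ contains that line. Hence $\Ker\phi=0$.

For sufficiently divisible $m$, the elements $F^m$ and $\tau^m$ lie in $G_{L'}$
and so commute with $\phi$. Moreover $\tau^m$ can serve as $\sigma$ for both $X$
and $Z$, and $F^m$ is a Frobenius lift for the unramified extensions of $K$ and
$L'$ with residue field $\F_{q^m}$. With these choices $\phi$ respects weights and
commutes with $N$. By Section \ref{sec:equal}, the maps \eqref{eq:N} are injective
for $Z$ in all degrees. They are therefore injective for $X$, and Lemmas
\ref{lem:indep} and \ref{lem:dual}(i) complete the proof. \qed

\section{The cases of low degree and of abelian varieties}\label{sec:low}

\subsection{The extreme weights}

\begin{prop}\label{prop:extreme}
For every $X$ and $w$, the map \eqref{eq:N} is bijective when $i\ge w-1$.
\end{prop}

\begin{proof}
By Section \ref{subsec:ss} we may assume that $X$ is projective and
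equidimensional. By Lemma \ref{lem:dual}(ii), source and target have the same
dimension, so it suffices to prove injectivity. Both vanish if $i>w$, and the case
$i=0$ is trivial. So let $i\ge1$ and $e:=w-i\in\{0,1\}$.

The space $H^w(X)$ embeds equivariantly in $H^w$ of a projective smooth variety
of dimension $w$. If $\dim X>w$, take successive smooth hyperplane sections and
use weak Lefschetz. If $\dim X<w$, take the product with a projective space. Hence
we may assume that $X$ is semistable of dimension $w$. Then $D^{(i)}$ has
dimension $e$.

Omitting Tate twists, Theorem \ref{thm:ss} gives
\[
E_1^{-i-1,w+i}=0,\qquad E_1^{-i,w+i}=E_1^{i,w-i}=H^e(D^{(i)}),\qquad
E_1^{i-1,w-i}=H^e(D^{(i-1)}).
\]
Let $R$ be the image of $\rho\colon H^e(D^{(i-1)})\to H^e(D^{(i)})$, and let
$R^\perp$ be its orthogonal under the Poincar\'e pairing. The source of
\eqref{eq:E2} lies in $\Ker\gamma=R^\perp$, and its target lies in
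$H^e(D^{(i)})/R$. So we must show that $R\cap R^\perp=0$, that is, that the
pairing is non-degenerate on $R$.

If $e=0$, then $H^0(D^{(i)})$ is $\Lambda^n$ with the pairing $\sum x_jy_j$, and
$\rho$ is given by an integer matrix. Thus $R=R_0\otimes_\Q\Lambda$ for a subspace
$R_0\subset\Q^n$. The pairing is positive definite on $R_0$, hence non-degenerate
on $R$.

If $e=1$, work over $\overline k$. Let $A$ be the product of the Jacobians of the
components of $D^{(i)}$, and $A'$ the product of the Picard varieties of the
components of $D^{(i-1)}$. For almost all $\ell$, Kummer theory identifies $\rho$
modulo $\ell$ with the map on $\ell$-torsion of a fixed homomorphism $A'\to A$,
namely the alternating sum of restrictions. Let $B\subset A$ be its image. Then
$A'[\ell]$ maps onto $B[\ell]$ whenever $\ell$ does not divide the number of
components of the kernel. Up to sign, the Poincar\'e pairing is the Weil pairing
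of the canonical polarization of $A$. This polarization restricts to a
polarization of $B$, and the pairing on $B[\ell]$ is non-degenerate whenever
$\ell$ does not divide its degree. Taking the ultraproduct proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in cases (2) and (3)}

If $w\le2$, Proposition \ref{prop:extreme} covers every $i\ge1$, so $H^w(X)$ is
monodromy-pure. The case $w\ge2\dim X-2$ follows by applying Lemma
\ref{lem:dual}(i) to each component. This proves (3).

Monodromy-purity of $V$ says that $N$, together with the grading that places
$V_a$ in degree $a-w$, comes from a representation of $\mathfrak{sl}_2$. As
$\Lambda$ has characteristic zero, this property passes to tensor and exterior
powers; see \cite[1.6.8, 1.6.9]{WeilII}. For an abelian variety,
$H^w(X)=\bigwedge^wH^1(X)$. So (2) follows from (3). \qed

\section{The case of varieties uniformized by Drinfeld's space}\label{sec:drinfeld}

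\subsection{Betti numbers}

Let $\Omega$ be Drinfeld's upper half space of dimension $d\ge1$ over $K$. Let
$\Gamma\subset\PGL_{d+1}(K)$ be discrete, cocompact and torsion-free, and let $X$
be the projective smooth variety with analytification $\Gamma\backslash\Omega$.

\begin{thm}[{Schneider--Stuhler \cite[Section 5]{SS}}]\label{thm:SS}
Put $\mu=\dim_\Q H^d(\Gamma,\Q)$. The Betti numbers of $X$ satisfy
$b_d\le(d+1)\mu+1$, and $b_w\le1$ for $w\ne d$.
\end{thm}

More precisely, they show that in the spectral sequence
$H^r(\Gamma,H^s_{\mathrm{dR}}(\Omega))\Rightarrow H^{r+s}_{\mathrm{dR}}(X)$ the
term with $0\le r,s\le d$ has dimension $\delta_{r,s}+\mu\,\delta_{r+s,d}$, and
that the other terms vanish. We use only the stated inequalities. They apply to
$\dim H^w(X)$ by comparison with singular cohomology.

\subsection{Proof of Theorem \ref{thm:main} in case (4)}

Replacing $\Gamma$ by a subgroup of finite index replaces $X$ by a finite \'etale
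cover, whose cohomology contains that of $X$ as a direct summand. We may therefore
assume that Mustafin's projective model of $X$ is strictly semistable, with dual
complex the quotient of the Bruhat--Tits building by $\Gamma$; see
\cite{Mustafin} and \cite[Section 6]{TItoUnif}. The building is contractible and
$\Gamma$ acts freely on it. The row $E_1^{\bullet,0}$ in Theorem \ref{thm:ss} is
the cochain complex of the dual complex. Hence
\[
H^d(X)_0\cong E_2^{d,0}\cong H^d(\Gamma,\Lambda)
\]
has dimension $\mu$. By Proposition \ref{prop:extreme}, $N^d$ maps $H^d(X)_{2d}$
isomorphically onto this space.

Let $V=H^w(X)$. Put $V'=0$ if $w\ne d$, and
\[
V'=V_{2d}\oplus NV_{2d}\oplus\dots\oplus N^dV_{2d}\qquad\text{if }w=d.
\]
In the second case each summand has dimension $\mu$, and $N$ maps each summand but
the last isomorphically onto the next. In both cases, then,
$N^i\colon V'_{w+i}\to V'_{w-i}$ is bijective for all $i\ge0$, and
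$\dim V/V'\le1$ by Theorem \ref{thm:SS}.

By Lemma \ref{lem:dual}(ii), the weight spaces of $V/V'$ of weights $w+i$ and
$w-i$ have the same dimension. As $\dim V/V'\le1$, they vanish for $i>0$. Thus
$V_a=V'_a$ for all $a\ne w$, and $V$ is monodromy-pure. \qed

\medskip
We have proved monodromy-purity in all five cases for an arbitrary $\uf$. Theorem
\ref{thm:main} follows by Proposition \ref{prop:compact}.

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin, \emph{Algebraic approximation of structures over complete local rings},
Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem{BKV}
F.~Binda, H.~Kato and A.~Vezzani, \emph{On the $p$-adic weight-monodromy
conjecture for complete intersections in toric varieties}, arXiv:2207.00369.

\bibitem{Cadoret}
A.~Cadoret, \emph{Ultraproduct Weil II for curves and $\Z_\ell$-compagnons},
preprint.

\bibitem{Dat}
J.-F.~Dat, \emph{Espaces sym\'etriques de Drinfeld et correspondance de Langlands
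locale}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 1--74.

\bibitem{deJong}
A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem{dJvdP}
A.~J.~de Jong and M.~van der Put, \emph{\'Etale cohomology of rigid analytic
spaces}, Doc. Math. \textbf{1} (1996), 1--56.

\bibitem{WeilI}
P.~Deligne, \emph{La conjecture de Weil. I},
Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{WeilII}
P.~Deligne, \emph{La conjecture de Weil. II},
Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{deShalit}
E.~de Shalit, \emph{The $p$-adic monodromy-weight conjecture for $p$-adically
uniformized varieties}, Compos. Math. \textbf{141} (2005), 101--120.

\bibitem{Gabber}
O.~Gabber, \emph{Sur la torsion dans la cohomologie $\ell$-adique d'une
vari\'et\'e}, C. R. Acad. Sci. Paris S\'er. I \textbf{297} (1983), 179--182.

\bibitem{GK}
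E.~Grosse-Kl\"onne, \emph{On the $p$-adic cohomology of some $p$-adically
uniformized varieties}, J. Algebraic Geom. \textbf{20} (2011), 151--198.

\bibitem{Huber}
R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces},
Aspects of Mathematics E30, Vieweg, 1996.

\bibitem{KIto}
K.~Ito, \emph{On a torsion analogue of the weight-monodromy conjecture},
arXiv:2008.11905.

\bibitem{KItoTube}
K.~Ito, \emph{Uniform local constancy of \'etale cohomology of rigid analytic
varieties}, J. Inst. Math. Jussieu \textbf{23} (2024), 839--896.

\bibitem{TItoEq}
T.~Ito, \emph{Weight-monodromy conjecture over equal characteristic local fields},
Amer. J. Math. \textbf{127} (2005), 647--658.

\bibitem{TItoUnif}
T.~Ito, \emph{Weight-monodromy conjecture for $p$-adically uniformized varieties},
Invent. Math. \textbf{159} (2005), 607--656.

\bibitem{Kiehl}
R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber
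einem bewerteten K\"orper}, Publ. Math. IH\'ES \textbf{33} (1967), 5--20.

\bibitem{Mustafin}
G.~A.~Mustafin, \emph{Nonarchimedean uniformization},
Math. USSR Sbornik \textbf{34} (1978), 187--214.

\bibitem{RZ}
M.~Rapoport and T.~Zink, \emph{\"Uber die lokale Zetafunktion von
Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher
Charakteristik}, Invent. Math. \textbf{68} (1982), 21--101.

\bibitem{Saito}
T.~Saito, \emph{Weight spectral sequences and independence of $\ell$},
J. Inst. Math. Jussieu \textbf{2} (2003), 583--634.

\bibitem{SS}
P.~Schneider and U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces},
Invent. Math. \textbf{105} (1991), 47--122.

\bibitem{Scholze}
P.~Scholze, \emph{Perfectoid spaces},
Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem{Suh}
J.~Suh, \emph{Symmetry and parity in Frobenius action on cohomology},
Compos. Math. \textbf{148} (2012), 295--303.

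\bibitem{Terasoma}
T.~Terasoma, \emph{Monodromy weight filtration is independent of $\ell$},
arXiv:math/9802051.

\bibitem{Tomasic}
I.~Toma\v{s}i\'c, \emph{A new Weil cohomology theory},
Bull. London Math. Soc. \textbf{36} (2004), 663--670.

\end{thebibliography}

\end{document}
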